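\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{helly}[theorem]{Helly's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\KM}{\mathcal K_m(Y)}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the sharp finiteness principle\\ for Lipschitz selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ assign to each point of a pseudometric space a compact convex set of
dimension at most $m$ in a Banach space $Y$. Fefferman and Shvartsman proved that
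$F$ has a Lipschitz selection if its restrictions to sets of at most
$2^{\min\{m+1,\dim Y\}}$ points have uniformly Lipschitz selections. We give a
short, elementary proof of their theorem in full generality. The only results we
quote are the theorems of Helly and Tychonoff.
\end{abstract}

\tableofcontents

\section{Introduction}

We give a new proof of the finiteness principle for Lipschitz selections, which
was conjectured by Yu.~Brudnyi and Shvartsman \cite{BS,S02} in connection with
Whitney's extension problem and proved by Fefferman and Shvartsman \cite{FS}.

The setting is the following. Let $(\M,\rho)$ be a \emph{pseudometric space}: the
function $\rho:\M\times\M\to[0,+\infty]$ is symmetric, vanishes on the diagonal and
obeys the triangle inequality. Let $(Y,\|\cdot\|)$ be a real Banach space. We write
$B(\xi,r)$ for the closed ball in $Y$ with center $\xi$ and radius $r$, and $B_Y$
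for $B(0,1)$. Let $\KM$ be the family of nonempty compact convex subsets of $Y$
whose affine hull has dimension at most $m$. A \emph{$\lambda$-Lipschitz selection}
of $F:\M\to\KM$ is a map $f:\M\to Y$ with
\[
f(x)\in F(x)\quad\text{and}\quad \|f(x)-f(y)\|\le\lambda\,\rho(x,y)
\qquad\text{for all } x,y\in\M .
\]
Put $N(m,Y)=2^{\min\{m+1,\,\dim Y\}}$.

\begin{theorem}[{\cite[Theorem 1.2]{FS}}]\label{main}
For each $m\ge1$ there is a constant $\gamma$, depending only on $m$, with the
following property. Let $(\M,\rho)$ be a pseudometric space, $Y$ a Banach space,
$F:\M\to\KM$ and $\lambda>0$. If $F|_S$ has a $\lambda$-Lipschitz selection whenever
$S\subset\M$ and $\#S\le N(m,Y)$, then $F$ has a $\gamma\lambda$-Lipschitz selection.
\end{theorem}

The number $N(m,Y)$ cannot be lowered; see \cite{S02}. The proof of
Theorem~\ref{main} in \cite{FS} has four parts:
\begin{itemize}
\item a finiteness principle for spaces of bounded Nagata dimension, proved by
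adapting the method of Fefferman, Israel and Luli \cite{FIL} and using Whitney
partitions of unity;
\item the construction, by means of metric trees, of a ``core'' of $F$ that is
Lipschitz in the Hausdorff distance;
\item Shvartsman's Steiner-type point in a Banach space, quoted from \cite{S04};
\item Shvartsman's reduction of the finiteness constant to $N(m,Y)$, quoted from
\cite{S02}.
\end{itemize}
Shvartsman \cite{S22} later found more direct proofs when $\dim Y=2$ and when
$m=1$. We know of no other proof of the general case.

We replace the first three parts by one induction, carried out on $\M$ itself, and
we include a brief proof of the fourth. Let us call $(\M,\rho)$ \emph{finite} if
$\M$ is a finite set and $\rho$ takes finite values. For $G,G':\M\to\KM$ on such a
space we write
\begin{equation}\label{prec}
G\prec G'\qquad\text{if}\qquad G(y)\subset G'(x)+\rho(x,y)B_Y
\quad\text{for all } x,y\in\M .
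\end{equation}
In particular, $G\prec G'$ implies $G(x)\subset G'(x)$. The heart of the paper is
the next result.

\begin{theorem}\label{chain}
Let $(\M,\rho)$ be finite, and let $\Gamma_0,\dots,\Gamma_{2m+1}:\M\to\KM$ satisfy
\[
\Gamma_{2m+1}\prec\Gamma_{2m}\prec\dots\prec\Gamma_0 .
\]
Then $\Gamma_0$ has a $\gamma_0$-Lipschitz selection, where $\gamma_0$ depends only
on $m$.
\end{theorem}

Here is the idea. Instead of a point, we select for each $x$ a roughly regular
$d$-dimensional simplex of some size $r_x\ge0$. We ask only that the simplices at $x$
and $y$ be within $C(\rho(x,y)+r_x+r_y)$ of each other. For $d=1$, diameters of the
sets will do. For $d=m+1$, the simplices must collapse to points, and we have a
Lipschitz selection.

To pass from $d$ to $d+1$, we take a weighted barycenter $h(x)$ in the plane of the
simplex at $x$. Let $w_x$ measure how far our convex set sticks out of this plane.
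Then $h$ is Lipschitz up to the error $w_x$, and the same protrusion supplies a
$(d+1)$-dimensional simplex of size comparable to $w_x$ near $h(x)$. Errors are
allowed at every stage but the last, so there are no local selections to patch
together, and the geometry of $\M$ plays no role.

Several ingredients come from earlier work. The sets $\Gamma_\ell$ and
Lemma~\ref{gamma} are taken from \cite[Section 3.1]{FS}, which follows \cite{FIL}.
Lemmas~\ref{add} and~\ref{transport} are simplex versions of the lemmas on adding a
vector and transporting a basis in \cite[Section 3.3]{FS}. Barycenters were used to
construct Lipschitz selectors in Banach spaces in \cite{S04}. Lemma~\ref{sharp} is
Shvartsman's \cite[Theorem 1.2]{S02}, and we follow his idea of applying Helly's
theorem at a vertex of high degree in a tree that approximates the metric. What is
new is the inductive statement (Definition~\ref{system}) and the way the weights
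\eqref{weight} are used to propagate it.

Section 2 contains elementary facts about simplices. In Section 3 we prove
Theorem~\ref{chain}, and in Section 4 we deduce Theorem~\ref{main}. Section 5 records
three by-products, one of which is the existence of the Steiner-type point.

\section{Thick simplices}

Let $d\ge1$. For $t=(t_0,\dots,t_d)\in\R^{d+1}$ put $|t|=\sum|t_i|$, and let
\[
H=\Big\{t\in\R^{d+1}:\sum t_i=1\Big\},\qquad
o=\Big(\frac1{d+1},\dots,\frac1{d+1}\Big)\in H .
\]
A \emph{$d$-simplex} is a tuple $p=(p_0,\dots,p_d)$ of points of $Y$, not necessarily
distinct. We write $p(t)=\sum t_ip_i$ and call $p(o)$ the \emph{center} of $p$. We
say that $p$ lies in a convex set if all its vertices $p_i$ do. Given $r\ge0$, we
call $p$ \emph{$r$-thick} if
\[
\|p(t)\|\ge r\,|t|\qquad\text{whenever}\quad\sum t_i=0 .
\]
The following three facts are immediate.

\begin{itemize}
\item[(S1)] Let $p$ be $r$-thick, $r>0$. Then $t\mapsto p(t)$ is an affine bijection
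from $H$ onto the affine hull $L$ of $p$, and $|t-o|\le\|p(t)-p(o)\|/r$ on $H$. Hence
$\dim L=d$, and every point of $L$ within $r/(d+1)$ of the center belongs to the
convex hull of $p$.

\item[(S2)] If $\|p_i-q_i\|\le\delta$ for all $i$, then $\|p(t)-q(t)\|\le\delta|t|$
for all $t$. If moreover $p$ is $r$-thick and $\delta\le r$, then $q$ is
$(r-\delta)$-thick.

\item[(S3)] Let $p$ be an $r$-thick simplex in a convex set $K$, let $\eta\in K$ and
$0\le\theta\le1$. Then the simplex $(1-\theta)\eta+\theta p$, with vertices
$(1-\theta)\eta+\theta p_i$, is $\theta r$-thick and lies in $K$.
\end{itemize}

\begin{lemma}[Adding a vertex]\label{add}
Let $r>0$ and $R\ge1$, and let $p$ be an $r$-thick $d$-simplex with center $b$ and
affine hull $L$. Suppose that $p$ and a point $\xi$ lie in $K\cap B(b,Rr)$, where $K$
is convex. Put $w=\dist(\xi,L)$. Then $K\cap B(b,w)$ contains a $cw$-thick
$(d+1)$-simplex, where $c=1/(16R(d+1))$.
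\end{lemma}

\begin{proof}
Let $\xi'$ be a point of $L$ nearest to $\xi$, and let $v=\xi-\xi'$. Then
\[
\|v\|=\dist(v,L-b)=w\le Rr\qquad\text{and}\qquad\|\xi'-b\|\le2Rr .
\]
Put $\theta=4c$. The point $\zeta=b-\frac{\theta}{1-\theta}(\xi'-b)$ of $L$ is within
$4\theta Rr=r/(d+1)$ of $b$, so $\zeta\in K$ by (S1). Therefore
\[
b+\theta v=\theta\xi+(1-\theta)\zeta\in K .
\]
Let $q$ be the simplex obtained by shrinking $p$ about $b$ by the factor
$\theta w/r\le1$. It is $\theta w$-thick, has center $b$, and lies in
$K\cap B(b,w)$. We adjoin to $q$ the vertex $b+\theta v$.

To check thickness, let $t\in\R^{d+1}$ and $s\in\R$ satisfy $\sum t_i+s=0$. The
coordinates of $\bar t=t+s\,o$ sum to zero, and
\[
z:=q(t)+s(b+\theta v)=q(\bar t)+s\theta v,\qquad q(\bar t)\in L-b .
\]
Hence $\theta w|s|\le\|z\|$, and then $\theta w|\bar t|\le\|q(\bar t)\|\le2\|z\|$.
Since $|t|+|s|\le|\bar t|+2|s|$, we get $\theta w(|t|+|s|)\le4\|z\|$.
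\end{proof}

\section{The Main Lemma}

Throughout this section $(\M,\rho)$ is finite, and $G,G'$ are maps from $\M$ to $\KM$.

\subsection{Statement of the Main Lemma}

\begin{definition}\label{system}
Let $d\ge1$ and $A\ge1$. A \emph{$(d,A)$-system} for $G$ assigns to each $x\in\M$ a
number $r_x\ge0$ and an $r_x$-thick $d$-simplex $p^x$ in $G(x)$, in such a way that
the convex hulls $\Delta_x$ of the $p^x$ satisfy
\begin{equation}\label{coarse}
\|\xi-\eta\|\le A\,(\rho(x,y)+r_x+r_y)\qquad
\text{for all } x,y\in\M,\ \xi\in\Delta_x,\ \eta\in\Delta_y .
\end{equation}
The system is \emph{regular} if $|r_x-r_y|\le\rho(x,y)$ for all $x,y\in\M$.
\end{definition}

We write $b_x$ for the center of $p^x$. Taking $y=x$ in \eqref{coarse} gives
\begin{equation}\label{diam}
\diam\Delta_x\le2Ar_x .
\end{equation}
Regularity can always be arranged, at the cost of enlarging the sets.

\begin{lemma}\label{regular}
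If $G\prec G'$ and $G$ has a $(d,A)$-system, then $G'$ has a regular $(d,5A)$-system.
\end{lemma}

\begin{proof}
Let $s_x=\min_{z\in\M}(r_z+\rho(x,z))$, and let $z(x)$ attain the minimum. Then
$s_x\le r_x$ and $|s_x-s_y|\le\rho(x,y)$. By \eqref{coarse} and the triangle
inequality for $\rho$,
\begin{equation}\label{bz}
\|b_{z(x)}-b_{z(y)}\|\le A\,(\rho(x,y)+s_x+s_y).
\end{equation}
Using \eqref{prec}, pick $\eta_x\in G'(x)$ with
$\|\eta_x-b_{z(x)}\|\le\rho(x,z(x))\le s_x$. By \eqref{coarse}, every point of
$\Delta_x$ is within $A(s_x+r_x)+s_x\le3Ar_x$ of $\eta_x$.

Let $\theta=s_x/r_x$, with $\theta=0$ if $r_x=0$. By (S3), the simplex
$(1-\theta)\eta_x+\theta p^x$ is $s_x$-thick and lies in $G'(x)$. It also lies in
$B(\eta_x,3As_x)\subset B(b_{z(x)},4As_x)$. In view of \eqref{bz}, these simplices
and the numbers $s_x$ form the required system.
\end{proof}

\begin{mainlemma}\label{ML}
If $G\prec G'$ and $G$ has a regular $(d,A)$-system, then $G'$ has a
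$(d+1,A')$-system, where $A'$ depends only on $d$ and $A$.
\end{mainlemma}

In Sections 3.2--3.4 we assume the hypotheses of the Main Lemma. The letters $c,C$
stand for positive constants that depend only on $d$ and $A$ and may change from line
to line. We set
\[
\ve=\frac1{8(d+1)}\le\frac1{16}.
\]

\subsection{The new lengthscales and the new centers}

Let $L_x$ be the affine hull of $\Delta_x$. It has dimension $d$ if $r_x>0$, and it is
the point $b_x$ if $r_x=0$. Define
\[
w_x=\max\{\dist(\xi,L_x):\ \xi\in G'(x)\cap B(b_x,3Ar_x)\},\qquad
P_x=L_x\cap(G'(x)+w_xB_Y).
\]
The set $P_x$ is compact and convex, and $w_x=0$ if $r_x=0$.

\begin{lemma}[Transporting a simplex]\label{transport}
Suppose that $r_x>0$ and $\delta:=\rho(x,y)+w_x\le r_x/4$. Then
$P_x\cap B(b_x,3Ar_x)$ contains an $(r_x/2)$-thick $d$-simplex $q$ with
$\|q_i-p^y_i\|\le\delta$ for all $i$. In particular, the affine hull of $q$ is $L_x$.
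\end{lemma}

\begin{proof}
By regularity, $\frac34r_x\le r_y\le\frac54r_x$, so \eqref{coarse} gives
$\Delta_y\subset B(b_x,\frac52Ar_x)$. Each vertex $p^y_i$ is within $\rho(x,y)$ of a
point of $G'(x)$. That point belongs to $B(b_x,3Ar_x)$, so it is within $w_x$ of some
$q_i\in L_x$. Then $q_i\in P_x$ and $\|q_i-p^y_i\|\le\delta$, whence
$q_i\in B(b_x,3Ar_x)$. By (S2), $q$ is $(r_y-\delta)$-thick, and
$r_y-\delta\ge r_x/2$.
\end{proof}

Write $[a]_+=\max\{a,0\}$. We introduce the weights
\begin{equation}\label{weight}
\vf_x(\xi)=\max_{y\in\M}\,\big[\,\ve r_y-\rho(x,y)-\|\xi-b_y\|\,\big]_+
\qquad(x\in\M,\ \xi\in Y).
\end{equation}
Directly from this formula,
\begin{gather}
|\vf_x(\xi)-\vf_y(\eta)|\le\rho(x,y)+\|\xi-\eta\|,\label{philip}\\
\vf_x(\xi)\ge\ve r_x-\|\xi-b_x\|.\label{philow}
\end{gather}
Suppose that $\vf_x(\xi)>0$. Then some $y$ satisfies
$\rho(x,y)+\|\xi-b_y\|<\ve r_y\le\ve r_x+\ve\rho(x,y)$. This forces
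$\rho(x,y)\le r_x$, and so
\begin{equation}\label{witness}
\rho(x,y)+\|\xi-b_y\|\le2\ve r_x\le r_x/8 .
\end{equation}
For this $y$, \eqref{coarse} gives $\|b_y-b_x\|\le\frac94Ar_x$. Consequently,
\begin{equation}\label{support}
\vf_x=0\quad\text{outside}\quad B(b_x,3Ar_x).
\end{equation}

We now define
\[
h(x)=\frac{\int_{L_x}\xi\,\vf_x(\xi)\,d\xi}{\int_{L_x}\vf_x(\xi)\,d\xi}
\quad\text{if } r_x>0,\qquad\quad h(x)=b_x\quad\text{if } r_x=0 .
\]
Here $d\xi$ is Lebesgue measure on $L_x$, whose normalization is irrelevant. By
\eqref{philip}, \eqref{philow} and \eqref{support}, the point $h(x)\in L_x$ is well
defined, and
\begin{equation}\label{hb}
\|h(x)-b_x\|\le3Ar_x .
\end{equation}

\subsection{Consistency of the new centers}

\begin{lemma}\label{consistent}
For all $x,y\in\M$ we have $\|h(x)-h(y)\|\le C\,(\rho(x,y)+w_x)$.
\end{lemma}

\begin{proof}
Let $\delta=\rho(x,y)+w_x$. If $\delta\ge r_x/4$, then $r_x\le4\delta$ and
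$r_y\le5\delta$, and the estimate follows from \eqref{coarse} and \eqref{hb}.

Suppose that $\delta<r_x/4$, so that $r_x$ and $r_y$ are positive. Write $p=p^y$, and
let $q$ be given by Lemma~\ref{transport}. We use $p$ and $q$ to parametrize $L_y$
and $L_x$ by the same hyperplane $H$, and we compare the functions
\[
u(t)=\vf_y(p(t)),\qquad\tilde u(t)=\vf_x(q(t))\qquad(t\in H).
\]
By \eqref{support}, $\|p(t)-p(o)\|\le3Ar_y$ where $u(t)>0$, and
$\|q(t)-q(o)\|\le6Ar_x$ where $\tilde u(t)>0$. So, by (S1), both functions vanish
outside $E=\{t\in H:|t-o|\le12A\}$. By (S2) and \eqref{philip},
\begin{equation}\label{close}
\|p(t)-q(t)\|\le C\delta\quad\text{and}\quad|u(t)-\tilde u(t)|\le C\delta
\qquad\text{for } t\in E .
\end{equation}
Next, \eqref{diam} yields
\begin{equation}\label{plip}
\|p(t)-p(t')\|=\Big\|\sum(t_i-t_i')(p_i-b_y)\Big\|\le2Ar_y\,|t-t'|
\qquad\text{for } t,t'\in H .
\end{equation}
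Together with \eqref{philow}, this gives $u(t)\ge r_y(\ve-2A|t-o|)$. Hence
$\int_Eu\,dt\ge c\,r_y$, where $dt$ is the standard Lebesgue measure on $H$.

Let $\sigma,\tau\in E$ be the barycenters of the measures $u\,dt$ and
$\tilde u\,dt$, respectively. Then
\[
(\sigma-\tau)\int_Eu\,dt=\int_E(t-\tau)\,(u(t)-\tilde u(t))\,dt ,
\]
so $|\sigma-\tau|\le C\delta/r_y$ by \eqref{close}. An affine bijection has constant
Jacobian and therefore preserves barycenters. Thus $h(y)=p(\sigma)$ and
$h(x)=q(\tau)$. By \eqref{plip} and \eqref{close},
\[
\|h(y)-h(x)\|\le\|p(\sigma)-p(\tau)\|+\|p(\tau)-q(\tau)\|\le C\delta .\qedhere
\]
\end{proof}

\subsection{The new simplices}

\begin{lemma}\label{newsimplex}
For each $x\in\M$, the set $G'(x)\cap B(h(x),Cw_x)$ contains a $cw_x$-thick
$(d+1)$-simplex.
\end{lemma}

\begin{proof}
If $r_x=0$, take all vertices equal to $b_x$. Suppose that $r_x>0$. We apply
Lemma~\ref{add} to $p^x$, with $K=G'(x)$, $R=3A$ and a point $\xi$ attaining the
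maximum that defines $w_x$. This gives a $cw_x$-thick $(d+1)$-simplex $\Sigma$ in
$G'(x)\cap B(b_x,w_x)$. If $w_x\ge\ve r_x$, then $\Sigma$ has the required
properties, by \eqref{hb}.

Suppose that $w_x<\ve r_x$. We will move $\Sigma$ close to $h(x)$. Put
\[
\kappa=\frac{\ve}{3A},\qquad v=\kappa\,(h(x)-b_x).
\]
The vector $v$ is parallel to $L_x$, and $\|v\|\le\ve r_x$ by \eqref{hb}. We claim
that
\begin{equation}\label{deep}
\xi+v\in P_x\qquad\text{whenever}\quad\xi\in L_x\ \text{ and }\ \vf_x(\xi)>0 .
\end{equation}
Indeed, take $y$ as in \eqref{witness}. Then $\rho(x,y)+w_x\le3\ve r_x\le r_x/4$, so
Lemma~\ref{transport} provides an $(r_x/2)$-thick simplex $q$ in $P_x$ with affine
hull $L_x$. Its center is within $\rho(x,y)+w_x$ of $b_y$, and therefore
\[
\|\xi+v-q(o)\|\le\|v\|+\big(\|\xi-b_y\|+\rho(x,y)\big)+w_x
\le4\ve r_x=\frac{r_x/2}{d+1}.
\]
By (S1), $\xi+v$ belongs to the convex hull of $q$. This proves \eqref{deep}.

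Averaging \eqref{deep} with the weight $\vf_x$, we find that $h(x)+v\in P_x$. So
there is $\eta\in G'(x)$ within $w_x$ of $h(x)+v$. With $\theta=\kappa/(1+\kappa)$
we have
\[
h(x)=(1-\theta)(h(x)+v)+\theta b_x .
\]
Hence the simplex $(1-\theta)\eta+\theta\Sigma$ lies in $B(h(x),w_x)$. By (S3), it
lies in $G'(x)$ and is $\theta cw_x$-thick.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Assign to $x$ the simplex of Lemma~\ref{newsimplex} and the number $cw_x$ from that
lemma. If $\xi$ and $\eta$ lie in the convex hulls of the simplices at $x$ and $y$,
then by Lemma~\ref{consistent}
\[
\|\xi-\eta\|\le Cw_x+\|h(x)-h(y)\|+Cw_y\le A'\,(\rho(x,y)+cw_x+cw_y)
\]
for a suitable $A'=A'(d,A)\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{chain}}

Let $p^x$ be a pair of points realizing the diameter of $\Gamma_{2m}(x)$, and let
$r_x$ be half of this diameter. Then $p^x$ is an $r_x$-thick $1$-simplex. Any point of
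$\Gamma_{2m+1}(x)$ belongs to $\Gamma_{2m}(x)$ and is within $\rho(x,y)$ of
$\Gamma_{2m}(y)$. So \eqref{coarse} holds with $A=2$, and $\Gamma_{2m}$ has a
$(1,2)$-system.

Now apply Lemma~\ref{regular} and the Main Lemma alternately, $m$ times each. Each
round raises $d$ by one and lowers the index of $\Gamma_\ell$ by two. We arrive at an
$(m+1,\gamma_0)$-system for $\Gamma_0$, with $\gamma_0$ depending only on $m$. Since
$\dim\Gamma_0(x)\le m$, (S1) shows that all the numbers $r_x$ of this system vanish.
By \eqref{coarse}, $x\mapsto b_x$ is a $\gamma_0$-Lipschitz selection of $\Gamma_0$.
\qed

\section{The finiteness principle}

We use the following classical result; see \cite{DGK}.

\begin{helly}
Let finitely many convex sets be given in a real affine space of dimension at most
$n$. If every $n+1$ or fewer of them have a common point, then all of them do.
\end{helly}

In Sections 4.1 and 4.2, $(\M,\rho)$ is finite and $F:\M\to\KM$.

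\subsection{From $N(m,Y)$ points to any fixed number of points}

\begin{lemma}\label{sharp}
Suppose that $F|_S$ has a $1$-Lipschitz selection whenever $\#S\le N(m,Y)$. Then, for
every $n\ge1$, $F|_S$ has a $4^nn!$-Lipschitz selection whenever $\#S\le n$.
\end{lemma}

\begin{proof}
Let $\nu=\min\{m+1,\dim Y\}$. We argue by induction on $n$, and we may assume that
$\#S=n>2^\nu$. On every proper subset of $S$ there is a $\mu$-Lipschitz selection,
where $\mu=4^{n-1}(n-1)!$.

Any $T\subset S$ with $\#T\ge2$ splits into two nonempty parts whose distance is at
least $(\diam T)/n$. This is trivial if $\diam T=0$. Otherwise, let $a$ be an endpoint
of a diameter of $T$. The values of $\rho(a,\cdot)$ on $T$ include $0$ and $\diam T$,
so two consecutive values differ by at least $(\diam T)/n$, and we cut $T$ there.

Starting with $T_0=S$, split $T_{i-1}$ in this way into $T_i$ and $S_i$, with
$\#T_i\ge\#S_i$, until a single point $T_k=\{x\}$ remains. Then $2^k\ge n$, so
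$k\ge\nu+1$. The sets $S_1,\dots,S_k$ partition $S\setminus\{x\}$. If $y\in S_i$,
$z\in S_j$ and $i<j$, then $x,z\in T_i$, whence
\begin{equation}\label{star}
\rho(x,y)+\rho(x,z)\le2\diam T_{i-1}\le2n\,\rho(y,z).
\end{equation}

Put $K_0=F(x)$. For $1\le i\le k$, let $K_i$ be the set of all $\xi\in Y$ for which
$F|_{S_i}$ has a $\mu$-Lipschitz selection $f_i$ with
\[
\|f_i(y)-\xi\|\le2\mu\,\rho(x,y)\qquad\text{for all } y\in S_i .
\]
The sets $K_0,\dots,K_k$ are convex, and any $k$ of them have a common point:
\begin{itemize}
\item If $K_i$ is omitted, $i\ge1$, take $f(x)$, where $f$ is a $\mu$-Lipschitz
selection on $S\setminus S_i$.
\item If $K_0$ is omitted, take $f(x')$, where $f$ is a $\mu$-Lipschitz selection on
$S\setminus\{x\}$ and $x'$ is a point of $S\setminus\{x\}$ nearest to $x$. This works
because $\rho(x',y)\le2\rho(x,y)$ for all $y\in S\setminus\{x\}$.
\end{itemize}
If $\nu=\dim Y$, then $k\ge\dim Y+1$, and we apply Helly's Theorem in $Y$. If
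$\nu=m+1$, then $k\ge m+2$, and we apply it to the sets $K_i\cap K_0$ in the affine
hull of $F(x)$. In both cases we obtain $\xi\in K_0\cap\dots\cap K_k$.

Define $f(x)=\xi$, and $f=f_i$ on $S_i$, where the $f_i$ correspond to this $\xi$. By
\eqref{star}, $f$ is a $4n\mu$-Lipschitz selection of $F|_S$.
\end{proof}

\subsection{The sets $\Gamma_\ell$}

\begin{lemma}\label{gamma}
Suppose that $F|_S$ has a $1$-Lipschitz selection whenever $\#S\le(m+2)^{2m+2}$. Then
there are $\Gamma_\ell:\M\to\KM$ with $\Gamma_{2m+1}\prec\dots\prec\Gamma_0=F$.
\end{lemma}

\begin{proof}
For $x\in S\subset\M$, let $F(x,S)$ be the set of values at $x$ of the $1$-Lipschitz
selections of $F|_S$. It is a compact convex subset of $F(x)$. Define
\begin{equation}\label{Gdef}
\Gamma_\ell(x)=\bigcap\big\{F(x,S):\ x\in S\subset\M,\ \#S\le(m+2)^\ell\big\}.
\end{equation}
Then $\Gamma_0=F$. Fix $\ell\le2m+1$ and $x,y\in\M$, and let $S_0,\dots,S_m$ be any
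of the sets $S$ allowed in \eqref{Gdef}. The set $S'=S_0\cup\dots\cup S_m\cup\{y\}$
has at most $(m+2)^{\ell+1}$ points. So $F|_{S'}$ has a $1$-Lipschitz selection $f$,
and $f(x)$ belongs to every $F(x,S_i)$. Helly's Theorem, applied in the affine hull
of $F(x)$, shows that $\Gamma_\ell(x)\ne\emptyset$.

If $\xi\in\Gamma_{\ell+1}(y)$, we can choose $f$ above with $f(y)=\xi$, and then also
$f(x)\in B(\xi,\rho(x,y))$. Helly's Theorem, applied to the sets
$F(x,S)\cap B(\xi,\rho(x,y))$, shows that $\Gamma_\ell(x)$ meets $B(\xi,\rho(x,y))$.
Thus $\Gamma_{\ell+1}\prec\Gamma_\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Replacing $\rho$ by $\lambda\rho$, we may assume that $\lambda=1$. Put
\[
n=(m+2)^{2m+2},\qquad\mu=4^nn!,\qquad\gamma=\gamma_0\mu .
\]

First let $(\M,\rho)$ be finite. By Lemma~\ref{sharp}, the hypothesis of
Lemma~\ref{gamma} holds for the pseudometric $\mu\rho$. Lemma~\ref{gamma} and
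Theorem~\ref{chain}, applied to $(\M,\mu\rho)$, give a selection of $F$ that is
$\gamma$-Lipschitz with respect to $\rho$. If $\M$ is a finite set but $\rho$ takes
the value $+\infty$, we treat each class of the equivalence relation
$\rho(x,y)<\infty$ separately.

Now let $\M$ be arbitrary. The product $\prod_{x\in\M}F(x)$ is compact by Tychonoff's
theorem, and each condition $\|f(x)-f(y)\|\le\gamma\rho(x,y)$ defines a closed subset
of it. We have just shown that any finitely many of these conditions can be satisfied
together. Hence all of them can. \qed

\section{Further results and comments}

\noindent$\bullet$ \textbf{Steiner-type points.}
Equip $\KM$ with the Hausdorff distance. On any finite subfamily, the identity map
$G(K)=K$ satisfies $G\prec G$. Theorem~\ref{chain}, with every $\Gamma_\ell$ equal to
$G$, and the compactness argument of Section 4.3 give a $\gamma_0$-Lipschitz map
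$\operatorname{St}:\KM\to Y$ with $\operatorname{St}(K)\in K$. So the selection
theorem that \cite{FS} quotes from \cite{S04} is a corollary of our argument.

\medskip
\noindent$\bullet$ \textbf{Non-compact values.}
When $\M$ is a finite set, Theorem~\ref{main} remains true for arbitrary nonempty
convex sets $F(x)$ of dimension at most $m$; this is \cite[Theorem 6.2]{FS}. To see
it, fix a $\lambda$-Lipschitz selection $f_S$ on each set $S$ with $\#S\le N(m,Y)$.
Replace $F(x)$ by the convex hull of the finitely many points $f_S(x)$ with $S\ni x$,
and apply Theorem~\ref{main}.

\medskip
\noindent$\bullet$ \textbf{Balanced refinements.}
Let $(\M,\rho)$ be finite, $F:\M\to\KM$ and $\lambda>0$. Following \cite{S22}, put
\[
F^{[0]}=F,\qquad
F^{[\ell+1]}(x)=\bigcap_{y\in\M}\big(F^{[\ell]}(y)+\lambda\rho(x,y)B_Y\big).
\]
A $\lambda$-Lipschitz selection of $F$ is a selection of every $F^{[\ell]}$.
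Conversely, if $F^{[2m+1]}(x)\ne\emptyset$ for all $x$, then Theorem~\ref{chain},
applied to $(\M,\lambda\rho)$, gives a $\gamma_0\lambda$-Lipschitz selection of $F$.
Thus $2m+1$ refinements determine the best Lipschitz constant of a selection, up to a
factor depending only on $m$. It is conjectured in \cite{S22} that a suitable iterated
refinement is itself Lipschitz in the Hausdorff distance. Our proof neither uses nor
settles that conjecture.

\end{document}
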